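\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sfin}{S_{\mathrm{fin}}}

\title{Fisher information and efficient estimation of the mutation rate in the Kingman coalescent with general mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The scaled mutation rate $\theta$ of the Kingman coalescent is commonly estimated by maximum likelihood, but large-sample theory has been confined to special mutation models. We develop this theory at a single locus for an arbitrary, possibly parent dependent, mutation kernel. We show that the Fisher information about $\log\theta$ equals the expected number of distinct alleles, up to an error bounded uniformly in the sample size and in the kernel. We characterise the models in which $\theta$ can be estimated consistently. In all of them, the maximum likelihood estimator on a compact interval is consistent and asymptotically equivalent to an explicit estimator, and the posterior is asymptotically a gamma law. For the stepwise mutation model, both estimators are asymptotically normal and efficient, and the optimal rate is $(\log^* n)^{-1/2}$, where $\log^*$ is the iterated logarithm.
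\end{abstract}

\section{Introduction}

The Kingman coalescent \cite{kingman} describes the ancestry of a sample of genes from a large neutral population. With mutations placed on its branches it becomes a statistical model, whose basic parameter is the scaled mutation rate $\theta$. Different kinds of data call for different mutation mechanisms, among them the infinite-alleles model \cite{ewens}, the infinite-sites model \cite{watterson}, and the stepwise model \cite{ohta}, which is standard for microsatellites.

Here we study the estimation of $\theta$ from one non-recombining locus as the sample size $n$ tends to infinity. The mutation mechanism is known but arbitrary.

Much work has gone into computing the likelihood of $\theta$, by importance sampling \cite{gt,nielsen,sd}, by Markov chain Monte Carlo \cite{wb}, and by approximating conditional sampling distributions \cite{rs}. The behaviour of importance sampling for large $n$ has also been analysed \cite{fk}. Far less is known about the estimators that these methods produce. All sampled individuals share one genealogy, so the classical theory of maximum likelihood does not apply.

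The picture is clear when every mutation creates a new allele. In the infinite-alleles model, Ewens \cite{ewens} showed that the number of alleles is sufficient, and the information is of order $\log n$. In the infinite-sites model, Watterson's estimator is asymptotically efficient \cite{fuli,klein}. With finitely many types, on the other hand, even an infinite sample reveals only one vector of frequencies, which is an obstacle to consistency; see \cite{kjs} for this point in the context of $\Lambda$-coalescents.

Models with infinitely many types and recurrent mutation lie between these cases. In the stepwise model, Kesten \cite{kesten} found that the number of alleles tends to infinity, but more slowly than any fixed iterate of the logarithm; see also \cite{dk}. Estimators for this model have been studied by moment calculations \cite{pf} and by simulation \cite{rs,hp}. To our knowledge, it has remained open whether the maximum likelihood estimator is consistent, and what the best possible accuracy is.

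We have two main results. The first (Theorem \ref{thm:score}) identifies the score and the Fisher information up to bounded errors, for every mutation model. The second (Theorem \ref{thm:est}) gives a necessary and sufficient condition for consistent estimation, and describes the maximum likelihood estimator and the posterior whenever it holds. Corollary \ref{cor:step} answers both questions for the stepwise model. The results are stated in Section \ref{sec:outline}. Section \ref{sec:urn} represents the score by means of an urn, Section \ref{sec:tech} contains estimates for that urn, and Section \ref{sec:proofs} completes the proofs.

\section{Outline and main results}\label{sec:outline}

Let $S$ be a standard Borel space of types, and let $P$ be a Markov kernel on $S$ with an invariant probability measure $\pi$. Each pair of lineages coalesces at rate $1$, and each lineage mutates at rate $\theta/2$. Forwards in time, a mutation replaces the type $x$ by a draw from $P(x,\cdot)$. The most recent common ancestor has a type drawn from $\pi$. The types $\xi_1,\xi_2,\dots$ of the sampled individuals form an exchangeable sequence, whose law we denote by $\PP_\theta$. The configuration $N_n=\sum_{i\le n}\delta_{\xi_i}$ is sufficient for a sample of size $n$.

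For a measure $z$ we write $z(y)=z(\{y\})$ and $zP=\int z(dx)P(x,\cdot)$. For a configuration $z$ of $n$ individuals, define
\[
K(z)=|\supp z|,\qquad
A(z)=\frac1n\int_S\log\frac{n}{z(y)\vee1}\;(zP)(dy),
\]
and put $K_n=K(N_n)$, $A_n=A(N_n)$. Thus $K_n$ is the number of distinct alleles. To interpret $A_n$, mutate a randomly chosen member of the sample: $A_n$ is the mean logarithmic rarity, within the sample, of the resulting type. If no $P(x,\cdot)$ has atoms, as in the infinite-alleles model, then $A_n=\log n$.

Let $p_n(\theta,\cdot)$ be the density of $N_n$ under $\PP_\theta$ with respect to its law under $\PP_1$. It is positive and continuously differentiable in $\theta$ (Appendix \ref{app:reg}). The score and the Fisher information for $\log\theta$ are
\[
s_n(\theta,z)=\theta\,\partial_\theta\log p_n(\theta,z),\qquad
I_n(\theta)=\E_\theta\big[s_n(\theta,N_n)^2\big].
\]

\begin{theorem}\label{thm:score}
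For each $b>0$ there is a constant $C$, depending only on $b$, such that for all $(S,P,\pi)$, all $n\ge1$ and all $\theta\in(0,b]$,
\begin{align}
\E_\theta\Big[\big(s_n(\theta,N_n)-(K_n-\theta A_n)\big)^2\Big]&\le C,\label{eq:score}\\
\big|I_n(\theta)-\E_\theta[K_n]\big|&\le C.\label{eq:info}
\end{align}
\end{theorem}

So each distinct allele carries one unit of information about $\log\theta$, whatever the mutation mechanism.

Now fix $\Theta=[a,b]$ with $0<a<b<\infty$. Let $\hat\theta_n$ be any measurable maximiser of $p_n(\cdot,N_n)$ on $\Theta$, and let
\[
\tilde\theta_n=K_n/A_n,
\]
with the value $\infty$ if $A_n=0$. Call $\Sigma\subset S$ \emph{closed} if $P(x,\Sigma)=1$ for all $x\in\Sigma$, and let $\Sfin$ be the union of all finite closed sets. It is measurable, being the set of $x$ for which $\sum_{m\ge0}2^{-m}P^m(x,\cdot)$ is carried by a finite set.

\begin{theorem}\label{thm:est}
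Let $\theta\in(a,b)$. All limits are under $\PP_\theta$, as $n\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $\pi(\Sfin)>0$, there is $\eta\in(a,\theta)$ such that no sequence of estimators is consistent at both $\theta$ and $\eta$.
\item If $\pi(\Sfin)=0$, then $K_n\to\infty$ almost surely, and
\[
\tilde\theta_n\to\theta,\qquad \sqrt{K_n}\,(\hat\theta_n-\tilde\theta_n)\to0
\qquad\text{in probability}.
\]
For any prior with a continuous positive density on $\Theta$, the total variation distance between the posterior and the gamma law with shape $K_n$ and rate $A_n$ tends to $0$ in probability.
\item Suppose that $K_n/\kappa_n\to1$ in probability for some constants $\kappa_n\to\infty$. Then $Z_n=(K_n-\theta A_n)/\sqrt{\kappa_n}$ converges in law to a standard normal variable $Z$, and
\[
\sqrt{\kappa_n}\,(\hat\theta_n/\theta-1)=Z_n+o_\PP(1),\qquad
\sqrt{\kappa_n}\,(\tilde\theta_n/\theta-1)=Z_n+o_\PP(1).
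\]
Moreover, with $\theta_{n,h}=\theta(1+h/\sqrt{\kappa_n})$, uniformly for $h$ in bounded sets,
\begin{equation}\label{eq:lan}
\log\frac{p_n(\theta_{n,h},N_n)}{p_n(\theta,N_n)}=hZ_n-\frac{h^2}{2}+o_\PP(1).
\end{equation}
\end{enumerate}
\end{theorem}

Part (iii) implies efficiency in the usual sense. Let $\mathcal L$ be a bounded, continuous, even loss function, nondecreasing on $[0,\infty)$. By H\'ajek's theorem \cite{hajek}, \cite[Section II.12]{ih}, the expansion \eqref{eq:lan} forces every sequence of estimators $\theta_n^\dagger$ to satisfy
\begin{equation}\label{eq:lam}
\lim_{c\to\infty}\liminf_{n\to\infty}\sup_{|h|\le c}
\E_{\theta_{n,h}}\Big[\mathcal L\big(\sqrt{\kappa_n}\,(\theta_n^\dagger-\theta_{n,h})/\theta\big)\Big]\ge\E[\mathcal L(Z)].
\end{equation}
By Le Cam's third lemma \cite[Example 6.7]{vdv}, $Z_n-h_n$ converges in law to $Z$ under $\theta_{n,h_n}$ for every bounded sequence $h_n$. Hence both $\hat\theta_n$ and $\tilde\theta_n$ attain \eqref{eq:lam}.

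In a \emph{stepwise model}, types lie in $\Z^d$ and a mutation adds an independent step with law $\sigma$. The coordinates represent the lengths of $d$ completely linked microsatellites. There is no invariant probability on $\Z^d$, and as usual the data are the differences between the sampled types. To place this in our setting, embed $\Z^d$ in $S=(\mathbb R/\Z)^d$ by $y\mapsto\sqrt2\,y$, and let $\pi$ be uniform. The type $\xi_1$ is then uniform and independent of the differences, so it adds no information. Both $K_n$ and $A_n$ are functions of the differences.

Let $\log^*n$ be the number of times the logarithm must be applied to $n$ to obtain a value at most $1$.

\begin{corollary}\label{cor:step}
Consider either of the following stepwise models.
\begin{enumerate}[label=(\alph*)]
\item The support of $\sigma$ consists of the $2d$ unit steps. Put $\kappa_n=(2\log^*n)^d/d!$.
\item We have $d=1$ and $\sigma(j)=\frac12(1-\rho)\rho^{|j|-1}$ for $j\ne0$, where $0<\rho<1$. Put $\kappa_n=2\log\log n/\log(1/\rho)$.
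\end{enumerate}
Then $I_n(\theta)/\kappa_n\to1$ for every $\theta>0$. For $\theta\in(a,b)$, all conclusions of Theorem \ref{thm:est}(ii) and (iii) hold, as does \eqref{eq:lam}.
\end{corollary}

For the classical model of Ohta and Kimura, $d=1$ and $\sigma(\pm1)=1/2$. If $n_y$ individuals have allele $y$, the corollary says that
\[
\tilde\theta_n=\frac{2nK_n}{\sum_y(n_{y-1}+n_{y+1})\log\big(n/(n_y\vee1)\big)}
\]
is efficient, with asymptotic variance $\theta^2/(2\log^*n)$.

\begin{remark}
The leading term of $K_n$ in Corollary \ref{cor:step} does not depend on $\theta$. The dependence is carried by $A_n$, the reverse of what happens in Ewens's model. Also, $\log^*n$ is so small for any feasible $n$ that the bounded errors in Theorem \ref{thm:score} need not be negligible. The practical meaning of case (a) is that enlarging a large sample adds almost no information.
\end{remark}

To see why Theorem \ref{thm:score} should hold, imagine building the sample one individual at a time. After $k$ individuals, the next one is a mutant with probability about $\theta/k$, and otherwise a copy of an earlier one. A mutation to a new type can be recognised, whereas a mutation to a type already present looks like a copy. The informative events are therefore the arrivals of new types. A type with count $N_n(y)$ first appears after roughly $n/N_n(y)$ steps, so the cumulative intensity of these arrivals is about $\theta A_n$. A Poisson count $K_n$ with this mean has score $K_n-\theta A_n$.

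Two difficulties stand in the way of a proof. First, the law of the mutant's parent is unknown and depends on $\theta$. Showing that it is close to the empirical distribution does not control its derivative, which enters the score. We use an exact urn, in which this derivative is an increment of the score itself. A crude bound on $I_n$ then shows that its total contribution is bounded.

Second, \eqref{eq:score} controls the score at a parameter value only when that value is true, while maximum likelihood involves all values at once. We resolve this by a change of measure, which turns \eqref{eq:score} into a differential equation for the square root of the likelihood ratio with a forcing term bounded in $L^2$.

\section{From the coalescent to an urn: a representation of the score}\label{sec:urn}

Fix $\theta\in(0,b]$, write $s_k(z)=s_k(\theta,z)$, and put $q_k=\theta/(k+\theta)$. Until the end of Subsection \ref{sec:scoreproof}, $C$ denotes constants depending only on $b$.

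Appendix \ref{app:reg} shows that, for bounded measurable $f$,
\begin{equation}\label{eq:diff}
\theta\,\partial_\theta\E_\theta[f(\xi_1,\dots,\xi_n)]=\E_\theta[f(\xi_1,\dots,\xi_n)\,s_n(N_n)],
\qquad I_n(\theta)\le\sum_{k=1}^{n-1}q_k .
\end{equation}
Applying the first identity with sample sizes $k$ and $k+1$ to a function of $\xi_1,\dots,\xi_k$ shows that $s_k(N_k)$ is a martingale. It starts from $s_1=0$. Define
\[
\Delta_k(z,x)=s_{k+1}(z+\delta_x)-s_k(z),\qquad
v_k=\E_\theta[\Delta_k(N_k,\xi_{k+1})^2]=I_{k+1}(\theta)-I_k(\theta).
\]
By \eqref{eq:diff}, the sum of $v_k$ over $2^j\le k<2^{j+1}$ is at most $C(j+1)$. Hence $\sum_kv_kk^{-1/2}\le C$. Together with the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq:v}
\sum_{k\ge1}q_k\big(v_k+\sqrt{v_k}\big)\le C.
\end{equation}

Next we recall the sampling recursion, see e.g.\ \cite{gt}. The most recent event in the ancestry of $k+1$ individuals is a mutation with probability $q_k$, and a coalescence otherwise. The types just before that event form a sample of size $k+1$ or $k$, respectively. By exchangeability,
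\begin{equation}\label{eq:rec}
\E_\theta[f(N_{k+1})]
=(1-q_k)\,\E_\theta\!\int f(N_k+\delta_y)\frac{N_k(dy)}k
+q_k\,\E_\theta\!\int f(N_k+\delta_y)P(\xi_{k+1},dy).
\end{equation}

We read \eqref{eq:rec} as the rule of an urn with balls of types $Y_1,Y_2,\dots$, where $Y_1\sim\pi$. Put
\[
H_k=\sum_{i\le k}\delta_{Y_i},\qquad \mu_k=H_k/k,\qquad
\gamma_k=\PP_\theta(\xi_{k+1}\in\cdot\mid N_k=z)\big|_{z=H_k},\qquad \lambda_k=\gamma_kP.
\]
Let $\|\cdot\|$ denote total variation distance, and let $\F_k$ contain everything drawn before step $k$. Given $\F_k$, step $k$ adds ball $k+1$ as follows.
\begin{itemize}
\item Draw $U_k$ uniformly from $\{1,\dots,k\}$ and $X_k\sim\gamma_k$, maximally coupled so that $\PP(X_k\ne Y_{U_k}\mid\F_k)=\|\gamma_k-\mu_k\|$. Independently, draw $B_k\sim\mathrm{Bernoulli}(q_k)$.
\item If $B_k=0$, the new ball is a copy of ball $U_k$ and joins its \emph{family}.
\item If $B_k=1$, the new ball founds a family, and its type is drawn from $P(X_k,\cdot)$.
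\end{itemize}
The first ball also founds a family. The families evolve as in Hoppe's urn \cite{hoppe}, and
\begin{equation}\label{eq:kernel}
\PP(Y_{k+1}\in\cdot\mid\F_k)=\frac{H_k+\theta\lambda_k}{k+\theta}.
\end{equation}
The approximation of Stephens and Donnelly \cite{sd} amounts to equating the right-hand side with $\gamma_k$. We make no such approximation. By \eqref{eq:rec} and induction,
\begin{equation}\label{eq:law}
(H_k,X_k)\ \text{has the law of}\ (N_k,\xi_{k+1})\ \text{under }\PP_\theta,\quad\text{for each }k.
\end{equation}
The processes $(H_k)$ and $(N_k)$ need not have the same law; only \eqref{eq:law} will be used.

Let $J_k$ be the indicator that $Y_{k+1}\notin\supp H_k$, and define
\[
r_k=\E[J_k\mid\F_k]=q_k\lambda_k(S\setminus\supp H_k),\qquad
\Lambda_n=\sum_{k=1}^{n-1}r_k .
\]
Put $O_k=0$ if $J_k=1$, and otherwise
\[
O_k=\frac{\theta\lambda_k(Y_{k+1})}{H_k(Y_{k+1})+\theta\lambda_k(Y_{k+1})}.
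\]
By Bayes' rule, $\E[B_k\mid H_k,Y_{k+1}]=J_k+O_k$. Also $\E[O_k\mid\F_k]=q_k-r_k$. By \eqref{eq:law} and the martingale property of the score, $\E[\Delta_k(H_k,X_k)\mid\F_k]=0$. The following are therefore $(\F_n)$-martingales:
\[
M_n=\sum_{k=1}^{n-1}(J_k-r_k),\qquad
M_n'=\sum_{k=1}^{n-1}(O_k-q_k+r_k),\qquad
M_n''=\sum_{k=1}^{n-1}B_k\Delta_k(H_k,X_k).
\]
They account for mutations to new types, mutations to existing types, and the dependence of $\gamma_k$ on $\theta$. Note that
\begin{equation}\label{eq:M}
M_n=K(H_n)-1-\Lambda_n.
\end{equation}

\begin{proposition}\label{prop:rep}
For every $n$, $s_n(H_n)=\E[M_n+M_n'+M_n''\mid H_n]$.
\end{proposition}

\begin{proof}
Apply $\theta\partial_\theta$ to \eqref{eq:rec}. Each expectation there is that of a function of the sample which does not depend on $\theta$, so \eqref{eq:diff} applies. Using $\theta\partial_\theta q_k=q_k(1-q_k)$ and \eqref{eq:law}, we obtain
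\[
\E[f(H_{k+1})s_{k+1}(H_{k+1})]
=\E\big[f(H_{k+1})\big(s_k(H_k)+B_k-q_k+B_k\Delta_k(H_k,X_k)\big)\big].
\]
The term $B_k-q_k$ may be replaced by $J_k+O_k-q_k$. Hence
\[
V_k=s_{k+1}(H_{k+1})-s_k(H_k)-\big(J_k+O_k-q_k+B_k\Delta_k(H_k,X_k)\big)
\]
is $\F_{k+1}$-measurable and satisfies $\E[V_k\mid H_{k+1}]=0$. For $k<n$, \eqref{eq:kernel} shows that $\E[f(H_n)\mid\F_{k+1}]$ is a function of $H_{k+1}$. Thus $\E[V_k\mid H_n]=0$. Sum over $1\le k<n$.
\end{proof}

\section{Controlling the urn: technical estimates}\label{sec:tech}

In this section we show that $\Lambda_n$ can be read from the final configuration up to a bounded error, and that $M'$ and $M''$ are bounded in $L^2$. Fix $n$ and put
\[
\nu=\mu_nP,\qquad \varepsilon_k=\|\gamma_k-\mu_k\|+\|\mu_k-\mu_n\|\quad(1\le k\le n),
\]
so that $\|\lambda_k-\nu\|\le\varepsilon_k$.

\begin{lemma}\label{lem:freq}
We have $\E[\varepsilon_k^4]^{1/4}\le Ck^{-1/2}$.
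\end{lemma}

\begin{proof}
Partition the infinite sample by putting two individuals in the same block if the path joining them in the genealogy carries no mutation. This partition and the partition of the urn into families both have the Ewens distribution \cite{kingman,hoppe}. Such a partition can be generated by independent draws from random weights $(W_i)_{i\ge1}$ with the GEM distribution, for which $\sum_iW_i=1$ and $\E W_i=\theta^{i-1}/(1+\theta)^i$ \cite[Chapter 3]{pitman}.

For either partition, let $e_k$ be the sum over blocks of the absolute difference between the block's frequency among the first $k$ elements and its limiting frequency. The fourth central moment of a binomial$(k,w)$ variable is at most $4k^2w$. By Minkowski's inequality,
\[
\E[e_k^4]^{1/4}\le k^{-1/2}\sum_i(4\E W_i)^{1/4}\le Ck^{-1/2}.
\]
Types are constant on blocks, so in the urn $\|\mu_k-\mu_n\|\le e_k+e_n$. In the sample, the de Finetti measure $\Xi$ satisfies $\|\Xi-N_k/k\|\le e_k$. The law of $\xi_{k+1}$ given $N_k$ is $\E_\theta[\Xi\mid N_k]$, which is within $\E_\theta[e_k\mid N_k]$ of $N_k/k$. Jensen's inequality and \eqref{eq:law} bound $\|\gamma_k-\mu_k\|$.
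\end{proof}

\begin{lemma}\label{lem:polya}
Choose one of the first $k$ balls in an $\F_k$-measurable way. For $j\ge k$, let $F_j$ count this ball and those among balls $k+1,\dots,j$ obtained from it by successive copying at steps $k$ or later. Let $G_j$ count those among the first $j$ balls whose family has a founder with index greater than $k$. Then, for $u>0$,
\[
\E[F_j\mid\F_k]\le\frac jk,\qquad \E[G_j\mid\F_k]\le\frac{\theta j}k,\qquad
\PP\Big(\inf_{j\ge k}\frac{F_j}j\le\frac uk\Bigm|\F_k\Big)\le C\sqrt u .
\]
\end{lemma}

The proof is a standard P\'olya urn computation, given in Appendix \ref{app:polya}.

\begin{lemma}\label{lem:comp}
We have $\E[(\Lambda_n-\theta A(H_n))^2]\le C$.
\end{lemma}

\begin{proof}
Let $\tau(y)=n\wedge\inf\{k:H_k(y)>0\}$. Replacing $\lambda_k$ by $\nu$ in the definition of $\Lambda_n$, and using $|\sum_{k=1}^{\tau-1}q_k-\theta\log\tau|\le C$, gives
\[
\Big|\Lambda_n-\theta\int\log\tau(y)\,\nu(dy)\Big|\le C+\sum_{k=1}^{n-1}q_k\varepsilon_k .
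\]
The right-hand side is bounded in $L^2$ by Lemma \ref{lem:freq}.

Set $J_0=1$ and $D_k=\log\big((k+1)H_n(Y_{k+1})/n\big)$ for $0\le k<n$. Types outside $\supp H_n$ have $\tau(y)=n$, so
\[
Q:=\int\log\tau(y)\,\nu(dy)-A(H_n)=\sum_{k=0}^{n-1}J_k\,\nu(Y_{k+1})D_k .
\]
It remains to bound $\E Q^2$. Apply Lemma \ref{lem:polya} at time $k+1$ to ball $k+1$. If $J_k=1$, no earlier ball has its type, so $F_n\le H_n(Y_{k+1})\le F_n+G_n$. On $\{J_k=1\}$ we therefore have
\[
\E[e^{D_k}\mid\F_{k+1}]\le1+\theta,\qquad \PP(D_k\le-t\mid\F_{k+1})\le Ce^{-t/2},
\]
and hence $\E[D_k^4\mid\F_{k+1}]\le C$. Since $\E J_k\le q_k$ for $k\geq 1$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\E[J_k\varepsilon_k(1+D_k^2)]\le\E[\varepsilon_k^4]^{1/4}\,\E[J_k(1+D_k^2)^{4/3}]^{3/4}\le Ck^{-5/4}.
\end{equation}
The types $Y_{k+1}$ with $J_k=1$ are distinct, so $\sum_kJ_k\nu(Y_{k+1})\le1$. By Cauchy--Schwarz,
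\[
Q^2\le D_0^2+\sum_{k=1}^{n-1}J_k\big(\lambda_k(Y_{k+1})+\varepsilon_k\big)D_k^2 .
\]
The variable $J_k\lambda_k(Y_{k+1})$ is $\F_{k+1}$-measurable. Conditioning on $\F_{k+1}$ and using \eqref{eq:holder} twice,
\[
\E Q^2\le C+C\,\E\sum_{k=1}^{n-1}J_k\lambda_k(Y_{k+1})
\le C+C\,\E\sum_{k=1}^{n-1}J_k\big(\nu(Y_{k+1})+\varepsilon_k\big)\le C.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:rem}
We have $\E[(M_n')^2]+\E[(M_n'')^2]\le C$ and $|\E[M_n(M_n'+M_n'')]|\le C$.
\end{lemma}

\begin{proof}
Since $B_k$ is independent of $(H_k,X_k)$, \eqref{eq:v} gives $\E[(M_n'')^2]=\sum_{k<n}q_kv_k\le C$.

Put $u_k=1/H_k(Y_{k+1})$ if $J_k=0$, and $u_k=0$ otherwise. Then
\[
\E[(M_n')^2]\le\sum_{k<n}\E O_k^2\le2\theta^2\sum_{k<n}\E\big[u_k^2\,\nu(Y_{k+1})^2+u_k^2\varepsilon_k^2\big].
\]
Successive repetitions of a type give $u_k=1,\frac12,\frac13,\dots$, so
\[
\sum_{k<n}u_k^2\,\nu(Y_{k+1})^2\le2\sum_y\nu(y)^2\le2.
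\]
By \eqref{eq:kernel}, $\E[u_k\mid\F_k]\le(K(H_k)+\theta)/k$, and $\E K(H_k)\le1+\sum_{j<k}q_j\le C\log(k+1)$. As $u_k\le1$,
\[
\E[u_k^2\varepsilon_k^2]\le\E[u_k]^{1/2}\E[\varepsilon_k^4]^{1/2}\le Ck^{-3/2}\sqrt{\log(k+1)},
\]
which is summable. This bounds $M_n'$.

For the cross terms, increments at different steps are orthogonal. Since $J_kO_k=0$,
\[
|\E[M_nM_n']|=\sum_{k<n}\E[r_k(q_k-r_k)]\le\sum_kq_k^2\le C.
\]
Finally, $|\E[M_nM_n'']|\le\sum_k\E|B_k\Delta_k(H_k,X_k)|\le\sum_kq_k\sqrt{v_k}\le C$ by \eqref{eq:v}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

The proofs are arranged as follows.
\begin{itemize}
\item In Subsection \ref{sec:scoreproof}, the urn estimates yield Theorem \ref{thm:score}.
\item In Subsection \ref{sec:lik}, we deduce an approximation of the whole likelihood function.
\item In Subsection \ref{sec:estproof}, this approximation yields Theorem \ref{thm:est}.
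\item In Subsection \ref{sec:step}, we count the alleles in the stepwise models and obtain Corollary \ref{cor:step}.
\end{itemize}

\subsection{Score and information (general mutation)}\label{sec:scoreproof}

Let $T_n=M_n+M_n'+M_n''$. By \eqref{eq:M} and Lemmas \ref{lem:comp} and \ref{lem:rem},
\begin{equation}\label{eq:T}
\E\Big[\big(T_n-(K(H_n)-\theta A(H_n))\big)^2\Big]\le C.
\end{equation}
By Proposition \ref{prop:rep}, $s_n(H_n)$ is the orthogonal projection of $T_n$ onto the functions of $H_n$. The left-hand side of \eqref{eq:T} therefore equals
\[
\E\big[(T_n-s_n(H_n))^2\big]+\E\Big[\big(s_n(H_n)-(K(H_n)-\theta A(H_n))\big)^2\Big].
\]
The bound on the second term is \eqref{eq:score}. The bound on the first gives $|I_n(\theta)-\E T_n^2|\le C$. By Lemma \ref{lem:rem}, $|\E T_n^2-\E M_n^2|\le C$. Moreover,
\[
\E M_n^2=\sum_{k<n}\E[r_k(1-r_k)]=\E_\theta[K_n]-1-\sum_{k<n}\E r_k^2,
\]
and $\sum_kr_k^2\le\sum_kq_k^2\le C$. This proves \eqref{eq:info}, and Theorem \ref{thm:score}.\qed

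\subsection{Approximation of the likelihood (general mutation)}\label{sec:lik}

From now on, constants may also depend on $a$. Fix $\theta\in(a,b)$. For $\eta\in\Theta$, let
\[
\ell_n(\eta)=K_n\log\eta-\eta A_n,\qquad
\psi_n(\eta)=\Big(\frac{p_n(\eta,N_n)}{p_n(\theta,N_n)}\Big)^{1/2}.
\]
Working with the square root of the likelihood ratio is an idea from \cite{ih}. Let $\theta_n^*$ maximise $\ell_n$ on $\Theta$, and put
\[
\varphi_n(\eta)=e^{(\ell_n(\eta)-\ell_n(\theta_n^*))/2},\qquad \chi_n(\eta)=\varphi_n(\theta)\psi_n(\eta).
\]
Thus $\chi_n^2$ is proportional to the true likelihood, and $\varphi_n^2$ is its proposed approximation.

\begin{lemma}\label{lem:lik}
There are random variables $\Gamma_n\ge0$ with $\E_\theta\Gamma_n^2\le C$ such that
\[
\sup_\Theta|\chi_n-\varphi_n|\le C\,\Gamma_nK_n^{-1/4},\qquad
\|\chi_n-\varphi_n\|_{L^2(\Theta)}\le C\,\Gamma_nK_n^{-1/2}.
\]
\end{lemma}

\begin{proof}
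Let $R_n(\eta)=s_n(\eta,N_n)-(K_n-\eta A_n)$ and $g_n(\eta)=\psi_n(\eta)R_n(\eta)/(2\eta)$. Then
\[
\psi_n'=\tfrac12\ell_n'\psi_n+g_n,\qquad\psi_n(\theta)=1.
\]
Put $\Gamma_n=\|g_n\|_{L^2(\Theta)}$. The factor $\psi_n(\eta)^2$ changes the measure from $\PP_\theta$ to $\PP_\eta$, so \eqref{eq:score} gives
\[
\E_\theta\Gamma_n^2=\int_a^b\frac{\E_\eta[R_n(\eta)^2]}{4\eta^2}\,d\eta\le C.
\]
Solving the differential equation,
\begin{equation}\label{eq:voc}
\psi_n(\eta)=\frac{\varphi_n(\eta)}{\varphi_n(\theta)}
\Big(1+\int_\theta^\eta\frac{\varphi_n(\theta)}{\varphi_n(u)}\,g_n(u)\,du\Big).
\end{equation}
Since $\ell_n$ is concave, $\varphi_n(\theta)\varphi_n(\eta)\le\varphi_n(u)\varphi_n(\theta+\eta-u)$ for $u$ between $\theta$ and $\eta$. Extending $\varphi_n$ by zero outside $\Theta$, we get
\begin{equation}\label{eq:conv}
|\chi_n(\eta)-\varphi_n(\eta)|\le\int_\Theta\varphi_n(\theta+\eta-u)\,|g_n(u)|\,du .
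\end{equation}
Since $\ell_n''\le-K_n/b^2$ on $\Theta$,
\begin{equation}\label{eq:gauss}
\varphi_n(\eta)\le\exp\big(-K_n(\eta-\theta_n^*)^2/(4b^2)\big).
\end{equation}
Hence $\|\varphi_n\|_{L^2}\le CK_n^{-1/4}$ and $\|\varphi_n\|_{L^1}\le CK_n^{-1/2}$. Apply the Cauchy--Schwarz and Young inequalities to \eqref{eq:conv}.
\end{proof}

\subsection{Consistency and efficiency (general mutation)}\label{sec:estproof}

We prove the three parts of Theorem \ref{thm:est} in order.

\paragraph{Part (i).}
Choose $m$ such that, with probability $c>0$, the ancestral type lies in a closed set of size at most $m$. Then $\PP_\theta(K_n\le m)\ge c$ for all $n$.

Let $\eta\in(a,\theta)$ and $\beta=(\theta/\eta)^{m/2}$. If $K_n\le m$, then $\varphi_n(\theta)/\varphi_n(u)\le\beta$ for $u\in[\eta,\theta]$, because $A_n\ge0$. By \eqref{eq:voc} and the positivity of $\psi_n$,
\[
\psi_n(\eta)\ge\beta^{-1}\big(1-\beta\,\Gamma_n\sqrt{\theta-\eta}\big)\qquad\text{on }\{K_n\le m\}.
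\]
As $\Gamma_n$ is tight, we can fix $\eta$ so close to $\theta$ that $\PP_\theta(\psi_n(\eta)\ge1/2)\ge c/2$ for all $n$. Every event $E$ determined by the first $n$ observations then satisfies
\[
\PP_\theta(E^c)+\PP_\eta(E)\ge\E_\theta[1\wedge\psi_n(\eta)^2]\ge c/8 .
\]
Taking for $E$ the event that an estimator exceeds $(\theta+\eta)/2$ proves (i).

\paragraph{Part (ii).}
We use L\'evy's extension of the Borel--Cantelli lemmas \cite[Theorem 12.15]{williams}. Almost surely, $\sum_kJ_k=\infty$ if and only if $\sum_kr_k=\infty$, and in that case $K(H_n)/\Lambda_n\to1$.

Consider the event that $\supp H_k$ is eventually equal to a finite set $\Sigma$. On this event $\sum_kr_k<\infty$. By Lemma \ref{lem:freq}, $\sum_kq_k\|\gamma_k-\mu_k\|<\infty$ almost surely, so
\[
\sum_kq_k\sum_{x\in\Sigma}\mu_k(x)P(x,S\setminus\Sigma)<\infty .
\]
By Lemma \ref{lem:polya}, $\liminf_k\mu_k(x)>0$ for every $x\in\Sigma$. Since $\sum_kq_k=\infty$, the set $\Sigma$ is closed, and $Y_1\in\Sfin$. The event therefore has probability zero.

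Thus $K(H_n)\to\infty$ and $K(H_n)/\Lambda_n\to1$ almost surely. By \eqref{eq:law}, $K_n\to\infty$ in probability, and by monotonicity also almost surely. Lemma \ref{lem:comp} and \eqref{eq:law} give $\tilde\theta_n\to\theta$ in probability. In particular, $\theta_n^*=\tilde\theta_n$ with probability tending to one.

By Lemma \ref{lem:lik}, $\omega_n=\sup_\Theta|\chi_n-\varphi_n|\to0$ in probability. Since $\hat\theta_n$ maximises $\chi_n$ and $\varphi_n(\theta_n^*)=1$, we have $\varphi_n(\hat\theta_n)\ge1-2\omega_n$. Now \eqref{eq:gauss} gives $K_n(\hat\theta_n-\theta_n^*)^2\to0$ in probability.

For the posterior, note that $\ell_n''\ge-K_n/a^2$. When $\tilde\theta_n\in\Theta$, this gives
\begin{equation}\label{eq:lower}
\varphi_n(\eta)\ge\exp\big(-K_n(\eta-\tilde\theta_n)^2/(4a^2)\big),\qquad\eta\in\Theta,
\end{equation}
and so $\|\varphi_n\|_{L^2(\Theta)}\ge K_n^{-1/4}/C$. By Lemma \ref{lem:lik}, $\|\chi_n-\varphi_n\|_{L^2}/\|\varphi_n\|_{L^2}\to0$ in probability.

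The prior density $w$ is bounded above and away from zero. Hence the posterior density, which is proportional to $w\chi_n^2$, is at Hellinger distance $o_\PP(1)$ from the density proportional to $w\varphi_n^2$. The latter is the gamma density with shape $K_n$ and rate $A_n$, reweighted by $\eta\,w(\eta)\mathbf 1_\Theta(\eta)$. This weight is bounded, and is continuous and positive at $\theta$. The gamma law has mean $\tilde\theta_n$ and variance $\tilde\theta_n^2/K_n$, so it concentrates at $\theta$. The reweighting therefore changes it by $o_\PP(1)$ in total variation.

\paragraph{Part (iii).}
The hypothesis implies $K_n\to\infty$ in probability. By the first step of part (i), $\pi(\Sfin)=0$, so part (ii) applies. By \eqref{eq:law}, $K(H_n)/\kappa_n\to1$, and hence $\Lambda_n/\kappa_n\to1$, in probability.

The martingale $M$ has increments bounded by $1$ and predictable variation $\Lambda_n-\sum_{k<n}r_k^2=\Lambda_n+O(1)$. By the martingale central limit theorem \cite[Corollary 3.1]{hh}, $M_n/\sqrt{\kappa_n}$ converges in law to $Z$. By \eqref{eq:M}, Lemma \ref{lem:comp} and \eqref{eq:law}, so does $Z_n$. Since $\theta A_n/\kappa_n\to1$ in probability,
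\[
\sqrt{\kappa_n}\,(\tilde\theta_n/\theta-1)=\frac{\kappa_n}{\theta A_n}Z_n=Z_n+o_\PP(1),
\]
and part (ii) transfers this expansion to $\hat\theta_n$.

By \eqref{eq:lower}, $1/\varphi_n(\theta)$ is now tight. Lemma \ref{lem:lik} then gives
\[
\sup_{\eta\in\Theta}\big|\psi_n(\eta)-e^{(\ell_n(\eta)-\ell_n(\theta))/2}\big|\to0\quad\text{in probability}.
\]
Uniformly for bounded $h$,
\[
\ell_n(\theta_{n,h})-\ell_n(\theta)=K_n\log\Big(1+\frac h{\sqrt{\kappa_n}}\Big)-\frac{h\theta A_n}{\sqrt{\kappa_n}}=hZ_n-\frac{h^2}2+o_\PP(1).
\]
The right-hand side is tight, so taking logarithms proves \eqref{eq:lan}.\qed

\subsection{Number of alleles (stepwise mutation)}\label{sec:step}

By Theorems \ref{thm:score} and \ref{thm:est}, Corollary \ref{cor:step} follows from the next lemma. For nearest-neighbour steps on $\Z$, the growth rate is due to Kesten \cite{kesten}. Donnelly and Kurtz \cite{dk} obtained it from an urn, showing that each line of descent carries very few mutations, and our upper bound uses the same idea. We give a proof because we need convergence in $L^1$ in both cases. Constants may now depend on $\theta$ and $\sigma$.

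\begin{lemma}
In both cases of Corollary \ref{cor:step}, $K_n/\kappa_n\to1$ in $L^1(\PP_\theta)$ for every $\theta>0$.
\end{lemma}

\begin{proof}
We work with the urn. By \eqref{eq:law}, all its types lie in one coset of the embedded lattice, which we identify with $\Z^d$ so that $Y_1=0$. When $B_k=1$, write $Y_{k+1}=X_k+\zeta_k$, where $\zeta_k\sim\sigma$ is drawn independently at every step.

Put $L_n=\log^*n$ in case (a) and $L_n=\log\log n/\log(1/\rho)$ in case (b). Let $\mathcal B(r)$ be the $\ell^1$-ball of radius $r$ in $\Z^d$. Then $|\mathcal B(tL_n)|/\kappa_n\to t^d$ for $t>0$. Fix $\delta\in(0,1)$.

\emph{Upper bound.}
Call the family founded at step $k$ \emph{regular} if all of the following hold:
\begin{itemize}
\item $k\ge256$ and $X_k=Y_{U_k}$;
\item the family of ball $U_k$, which we call its parent, has a founder with index at most $(\log k)^2$;
\item in case (b), $|\zeta_k|\le(1+\delta)L_k$.
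\end{itemize}
All other families, including the first, are irregular. By Lemma \ref{lem:freq} and the bound on $G$ in Lemma \ref{lem:polya}, step $k\ge256$ founds an irregular family with probability at most
\[
Cq_k\big(k^{-1/2}+(\log k)^{-2}+(\log k)^{-1-\delta}\big).
\]
This is summable, so the total number of irregular families has finite mean.

Start from a family present among the first $n$ balls, and pass to successive parents until an irregular family is reached. If a regular family has founder index $i$, put $t=\sqrt i/4\ge4$. The corresponding quantity for its parent is at most $\frac12\log(4t)\le\log t$. The chain therefore contains at most $\log^*n$ regular families.

The total displacement of the type along the chain is at most $L_n$ in case (a). In case (b) it is at most
\[
(1+\delta)\big(L_n+L_{(\log n)^2}\log^*n\big).
\]
For large $n$, both bounds are at most $(1+2\delta)L_n$. So $\supp H_n$ is covered by balls of this radius around the types of the irregular families. These centres form a finite set that does not depend on $n$. It follows that $K(H_n)/\kappa_n$ is dominated by an integrable variable for large $n$, and that its upper limit is almost surely at most $(1+2\delta)^d$. Since $\delta$ is arbitrary,
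\begin{equation}\label{eq:plus}
\E\big[(K(H_n)/\kappa_n-1)^+\big]\to0 .
\end{equation}

\emph{Lower bound.}
We claim that
\begin{equation}\label{eq:fill}
\sup_{y\in\mathcal B((1-\delta)L_n)}\PP(H_n(y)=0)\to0 .
\end{equation}
Let $E_m$ be the event that $X_k=Y_{U_k}$ for all $k\ge m$ with $B_k=1$. By Lemma \ref{lem:freq}, $\PP(E_m^c)\le Cm^{-1/2}$. For $x,y\in\Z^d$, $m<m'$ and $u>0$,
\begin{equation}\label{eq:onestep}
\PP\big(H_m(x)>0,\ H_{m'}(y)=0,\ E_m\big)
\le C\sqrt u+\exp\Big(-\frac um\,\sigma(y-x)\sum_{k=m}^{m'-1}q_k\Big).
\end{equation}
Indeed, if $H_m(x)>0$, Lemma \ref{lem:polya} gives $\mu_k(x)\ge u/m$ for all $k\ge m$, except with probability $C\sqrt u$. Whenever $\mu_k(x)\ge u/m$, the event $\{B_k=1,\ Y_{U_k}=x,\ \zeta_k=y-x\}$ has probability at least $q_k(u/m)\sigma(y-x)$ given $\F_k$. On $E_m$ it produces a ball of type $y$. Successive conditioning gives \eqref{eq:onestep}.

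In case (b), take $x=0$ and $m'=n$. For nonzero $y\in\mathcal B((1-\delta)L_n)$ we have $\sigma(y)\ge(\log n)^{\delta-1}/C$, so the exponential term tends to zero uniformly in $y$. Letting $n\to\infty$, then $u\to0$ and $m\to\infty$, proves \eqref{eq:fill}.

In case (a), take a large $m_0\geq 5$ and set $m_{i+1}=\lceil\exp(m_i^3)\rceil$. Let $0=y_0,\dots,y_r=y$ be a nearest-neighbour path with $r\le(1-\delta)L_n$. Apply \eqref{eq:onestep} to $y_i,y_{i+1}$ with $m=m_i$, $m'=m_{i+1}$ and $u=1/m_i$. Since $E_{m_0}\subset E_{m_i}$,
\[
\PP(H_{m_r}(y)=0)\le Cm_0^{-1/2}+\sum_{i\ge0}\big(Cm_i^{-1/2}+e^{-m_i/C}\big)\le Cm_0^{-1/2}.
\]
Also $m_{i+1}^4\le\exp(m_i^4)$, so $\log^*m_r\le r+\log^*(m_0^4)$. For large $n$ this is less than $\log^*n$, and then $m_r<n$. Letting $n\to\infty$ and then $m_0\to\infty$ proves \eqref{eq:fill}.

Summing over $y$ and letting $\delta\to0$ gives $\liminf_n\E K(H_n)/\kappa_n\ge1$. With \eqref{eq:plus} and \eqref{eq:law}, this proves the lemma.
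\end{proof}

\appendix
\section{Appendix}

\subsection{Regularity of the likelihood}\label{app:reg}

In the genealogy of $n$ individuals, let $m_k$ be the number of mutations that occur while there are $k+1$ lineages. The variables $m_1,\dots,m_{n-1}$ are independent and geometric, with joint probabilities
\[
w_\theta(\mathbf m)=\prod_{k=1}^{n-1}q_k^{m_k}(1-q_k).
\]
Given $\mathbf m$, the law of the sample does not depend on $\theta$. The change of measure between two values of $\theta$ is thus a function of the mutation counts. Changes of measure of this kind are used in \cite{gt} to vary $\theta$, and in \cite{fh} to vary the mutation matrix. Here it gives
\[
p_n(\theta,z)=\E_1\big[w_\theta(\mathbf m)/w_1(\mathbf m)\mid N_n=z\big].
\]
For $\theta$ in any compact interval $[a,b]\subset(0,\infty)$, monotonicity of $q_k$ in $\theta$ gives
\[
w_\theta(\mathbf m)+|\partial_\theta w_\theta(\mathbf m)|\le C_{n,a,b}\Big(1+\sum_km_k\Big)w_b(\mathbf m),
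\]
which is summable over $\mathbf m$. By dominated convergence, $p_n(\cdot,z)$ is positive and continuously differentiable for all $z$ outside one set that is null for every $\theta$. The same bound allows expectations of bounded functions to be differentiated under the integral sign. Given $N_n$, the order of the sample is uniform, so $p_n(\theta,N_n)$ is also the density of the ordered sample. This proves the identity in \eqref{eq:diff}. Moreover,
\[
s_n(\theta,N_n)=\E_\theta\Big[\sum_{k=1}^{n-1}\big((1-q_k)m_k-q_k\big)\Bigm|N_n\Big].
\]
The summands are independent and centred, with variances $q_k$. Jensen's inequality gives the bound on $I_n$ in \eqref{eq:diff}.

\subsection{Proof of Lemma \ref{lem:polya}}\label{app:polya}

At step $j\ge k$, given $\F_j$, the count $F_j$ increases by one with probability $F_j/(j+\theta)$, and $G_j$ increases by one with probability $(G_j+\theta)/(j+\theta)$. Hence $F_j/(j+\theta)$ and $(G_j+\theta)/(j+\theta)$ are martingales. Since $F_k=1$ and $G_k=0$,
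\[
\E[F_j\mid\F_k]=\frac{j+\theta}{k+\theta}\le\frac jk,\qquad
\E[G_j\mid\F_k]=\frac{\theta(j-k)}{k+\theta}\le\frac{\theta j}k .
\]
The process $F$ is a P\'olya urn. Given $\F_k$, the limit $V$ of $F_j/(j+\theta)$ has the Beta$(1,k-1+\theta)$ law. Therefore
\[
\E[V^{-1/2}\mid\F_k]=\frac{\Gamma(1/2)\,\Gamma(k+\theta)}{\Gamma(k+\theta-1/2)}\le C\sqrt k .
\]
By Jensen's inequality,
\[
(F_j/j)^{-1/2}\le\big(F_j/(j+\theta)\big)^{-1/2}\le\E[V^{-1/2}\mid\F_j].
\]
Doob's maximal inequality for the martingale on the right, at level $\sqrt{k/u}$, gives the last bound of the lemma.\qed

\begin{thebibliography}{99}

\bibitem{dk} P.~Donnelly and T.~G.~Kurtz. The asymptotic behavior of an urn model arising in population genetics. \emph{Stochastic Processes and their Applications}, 64:1--16, 1996.

\bibitem{ewens} W.~J.~Ewens. The sampling theory of selectively neutral alleles. \emph{Theoretical Population Biology}, 3:87--112, 1972.

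\bibitem{fh} M.~Favero and H.~Hult. Weak convergence of the scaled jump chain and number of mutations of the Kingman coalescent. \emph{Electronic Journal of Probability}, 29, 2024. arXiv:2011.06908.

\bibitem{fk} M.~Favero and J.~Koskela. Large-sample analysis of cost functionals for inference under the coalescent. arXiv:2412.06004, 2024.

\bibitem{fuli} Y.-X.~Fu and W.-H.~Li. Maximum likelihood estimation of population parameters. \emph{Genetics}, 134:1261--1270, 1993.

\bibitem{gt} R.~C.~Griffiths and S.~Tavar\'e. Simulating probability distributions in the coalescent. \emph{Theoretical Population Biology}, 46:131--159, 1994.

\bibitem{hp} R.~J.~Haasl and B.~A.~Payseur. The number of alleles at a microsatellite defines the allele frequency spectrum and facilitates fast accurate estimation of $\theta$. \emph{Molecular Biology and Evolution}, 27:2702--2715, 2010.

\bibitem{hajek} J.~H\'ajek. Local asymptotic minimax and admissibility in estimation. In \emph{Proceedings of the Sixth Berkeley Symposium on Mathematical Statistics and Probability}, volume 1, pages 175--194, 1972.

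\bibitem{hh} P.~Hall and C.~C.~Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.

\bibitem{hoppe} F.~M.~Hoppe. P\'olya-like urns and the Ewens' sampling formula. \emph{Journal of Mathematical Biology}, 20:91--94, 1984.

\bibitem{ih} I.~A.~Ibragimov and R.~Z.~Has'minskii. \emph{Statistical Estimation: Asymptotic Theory}. Springer, 1981.

\bibitem{kesten} H.~Kesten. The number of distinguishable alleles according to the Ohta--Kimura model of neutral mutation. \emph{Journal of Mathematical Biology}, 10:167--187, 1980.

\bibitem{kingman} J.~F.~C.~Kingman. On the genealogy of large populations. \emph{Journal of Applied Probability}, 19A:27--43, 1982.

\bibitem{klein} E.~K.~Klein, F.~Austerlitz and C.~Lar\'edo. Some statistical improvements for estimating population size and mutation rate from segregating sites in DNA sequences. \emph{Theoretical Population Biology}, 55:235--247, 1999.

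\bibitem{kjs} J.~Koskela, P.~A.~Jenkins and D.~Span\`o. Bayesian non-parametric inference for $\Lambda$-coalescents: posterior consistency and a parametric method. \emph{Bernoulli}, 24:2122--2153, 2018.

\bibitem{nielsen} R.~Nielsen. A likelihood approach to populations samples of microsatellite alleles. \emph{Genetics}, 146:711--716, 1997.

\bibitem{ohta} T.~Ohta and M.~Kimura. A model of mutation appropriate to estimate the number of electrophoretically detectable alleles in a finite population. \emph{Genetical Research}, 22:201--204, 1973.

\bibitem{pitman} J.~Pitman. \emph{Combinatorial Stochastic Processes}. Lecture Notes in Mathematics 1875. Springer, 2006.

\bibitem{pf} J.~K.~Pritchard and M.~W.~Feldman. Statistics for microsatellite variation based on coalescence. \emph{Theoretical Population Biology}, 50:325--344, 1996.

\bibitem{rs} A.~RoyChoudhury and M.~Stephens. Fast and accurate estimation of the population-scaled mutation rate, $\theta$, from microsatellite genotype data. \emph{Genetics}, 176:1363--1366, 2007.

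\bibitem{sd} M.~Stephens and P.~Donnelly. Inference in molecular population genetics. \emph{Journal of the Royal Statistical Society, Series B}, 62:605--635, 2000.

\bibitem{vdv} A.~W.~van der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.

\bibitem{watterson} G.~A.~Watterson. On the number of segregating sites in genetical models without recombination. \emph{Theoretical Population Biology}, 7:256--276, 1975.

\bibitem{williams} D.~Williams. \emph{Probability with Martingales}. Cambridge University Press, 1991.

\bibitem{wb} I.~J.~Wilson and D.~J.~Balding. Genealogical inference from microsatellite data. \emph{Genetics}, 150:499--510, 1998.

\end{thebibliography}
\end{document}
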